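# Interpolation of Paley–Wiener and Hardy spaces with curved spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spaces $PW^p(E)$ of $L^p$-functions with spectrum in a closed set $E\subset\mathbb R^n$. If they interpolate at a single exponent, by the real or the complex method, then the normals of $E$ satisfy a directional form of Kalton's BMO-regularity. It follows that for the ball, and for every set with a curved $C^1$ piece of boundary, interpolation fails for all $1\le p_0<p<p_1\le\infty$. This answers a question of Bampouras and Perfekt. Among closures of open semialgebraic sets only the polyhedral ones interpolate, and among bounded symmetric domains of tube type only the polydisc has Hardy spaces which interpolate.

## 1. Introduction

Let $E\subset\mathbb R^n$ be closed, $n\ge2$. The Paley–Wiener space $PW^p(E)$ consists of those $f\in L^p(\mathbb R^n)$ whose spectrum, the support of $\hat f$, lies in $E$. When $E$ is a proper convex cone, this is the Hardy space of a tube domain. Throughout,
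$$1\le p_0<p_1\le\infty,\qquad 0<\theta<1,\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}.$$
There are two basic questions about these spaces:

(1) For which $E$ is the projection $P_E$ with symbol $\chi_E$ bounded on some $L^q$, $q\ne2$?

(2) For which $E$ does $PW^p(E)$ coincide with $[PW^{p_0}(E),PW^{p_1}(E)]_\theta$, or with $(PW^{p_0}(E),PW^{p_1}(E))_{\theta,p}$?

For a polyhedron $P_E$ is bounded for $1<q<\infty$, which answers (2) in that range. Fefferman [12] showed that for the ball $P_E$ is bounded only on $L^2$; see [4] for the Szegő projection of the Lie ball. This removes the usual proof of (2), but uncomplemented subspaces can interpolate, as Jones's theorem [14] on $(H^1,H^\infty)$ shows. Bampouras and Perfekt [2] recently treated polyhedra with $p_0=1$. They pointed out that (2) is undecided for other types of convex domains, even if both exponents exceed 1. Negative results are known on the infinite-dimensional torus ([3], [1]).

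We show that (2) has a negative answer for the ball, for all exponents and both methods. In fact, if the boundary of $E$ has a connected $C^1$ piece which is not flat, then $PW^p(E)$ is not even contained in $(PW^{p_0}(E),PW^{p_1}(E))_{\theta,\infty}$ (Theorem 5.2). For $1<p_0<p_1<\infty$ this leads to complete answers for closures of open semialgebraic sets (Theorem 5.3) and for bounded symmetric domains of tube type (Theorem 6.1). For the regular $N$-gon, the interpolation constant grows at least like a power of $\log N$.

These results come from one necessary condition. Call a set $\Theta$ of unit vectors *BMO-regular*, with constant $L$, if every nonzero $0\le w\in L^1(\mathbb R^n)$ has a majorant $W>0$ with the following properties: $\|W\|_1\le4\|w\|_1$, and for each $v\in\Theta$ the function $\log W$ has BMO-norm at most $L$ on almost every line parallel to $v$. Our main theorem (Theorem 4.2) says that interpolation at one exponent forces the normals of $E$ to be BMO-regular. For the infinite polygons of Córdoba and Fefferman [8] the condition is also sufficient, and (1) and (2) have the same answer. We do not know whether it is sufficient for every convex set.

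The method is taken from Kalton [15], who worked with a single direction of analyticity. He used outer functions to move an interpolation property from one space to another, and so identified it with BMO-regularity and with boundedness of the Riesz projection near $L^2$. Section 3 is a version of that theorem for $L^p(\ell^2)$, where each coordinate is analytic in its own direction. We start from a weaker hypothesis, and obtain a BMO-bound which is logarithmic in the interpolation constant. The use of Jensen's inequality there is modelled on the theory of weighted Hardy spaces ([9], [18]); for lattices and the real method see Rutsky [21]. The passage from weights to $\ell^2$-valued inequalities follows Rubio de Francia [20].

In Section 4 we reduce Paley–Wiener spaces to this setting, by adapting the lemma of Y. Meyer in [12] to a situation where no operator is given. In Section 5 we test BMO-regularity on Besicovitch sets. Section 6 deals with symmetric domains.

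## 2. Paley–Wiener spaces

We write $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$, and let $\mathcal D(E)$ be the set of $f$ with $\hat f\in C_c^\infty(\operatorname{int}E)$. We shall study the following inequality for Peetre's $K$-functional:
$$K\big(t,f;PW^{p_0}(E),PW^{p_1}(E)\big)\le At^\theta\|f\|_p,\qquad f\in\mathcal D(E),\ t>0.\tag{2.1}$$
The complex space and all the real spaces with parameter $\theta$ embed into the real space with parameters $(\theta,\infty)$; see [5]. By the closed graph theorem, (2.1) holds if any of them contains $PW^p(E)$. This remains true if $PW^q(E)$ is defined as the closure of $\mathcal D(E)$, since that can only increase the $K$-functional.

Given $0<\eta<\min(1/p,1/p')$, define $q_0,q_1\in(1,\infty)$ by
$$1/q_0=1/p+\eta,\qquad 1/q_1=1/p-\eta.$$
We say that $E$ is *weakly stable at $p$*, with constants $(\eta,M)$, $M\ge1$, if for every $f\in\mathcal D(E)$ and $s>0$ there are $g,h$ with spectrum in $E$ such that
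$$f=g+h,\qquad \|g\|_{q_0}\le Ms\|f\|_p,\qquad \|h\|_{q_1}\le Ms^{-1}\|f\|_p.\tag{2.2}$$
A dilation of $E$ only rescales $s$, so it does not change the constants.

**Lemma 2.1.** *If (2.1) holds with $A\ge1$, then $E$ is weakly stable at $p$ with constants $(\eta,CA)$, where $\eta$ and $C$ depend only on the exponents.*

*Proof.* Let $\|f\|_p=1$. For $k\in\mathbb Z$ write $f=g_k+h_k$, with spectra in $E$, so that $\|g_k\|_{p_0}\le2A2^{k\theta}$ and $\|h_k\|_{p_1}\le2A2^{k(\theta-1)}$. Put $d_k=g_k-g_{k-1}=h_{k-1}-h_k$. If $0\le\tau\le1$ and $1/q=(1-\tau)/p_0+\tau/p_1$, Hölder's inequality gives
$$\|d_k\|_q\le6A2^{k(\theta-\tau)}.$$
Let $\alpha=\frac12\min(\theta,1-\theta)$ and $\eta=\alpha(1/p_0-1/p_1)$, so that $q_0,q_1$ correspond to $\tau=\theta\mp\alpha$. Since $g_m=\sum_{k\le m}d_k$ and $h_m=\sum_{k>m}d_k$, we obtain
$$\|g_m\|_{q_0}\le CA2^{m\alpha},\qquad\|h_m\|_{q_1}\le CA2^{-m\alpha}.$$
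Now choose $m$ with $s\le2^{m\alpha}\le2s$. ∎

At the exponent 2 the two questions are linked by a soft argument, which is a variant of [15], Theorem 3.3. It uses Šneĭberg's theorem: an operator between Banach couples which is invertible at one point of the complex scale is invertible at nearby points, and the inverses agree on their common domain ([22]; [16], Theorem 8.1).

**Proposition 2.2.** *$P_E$ is bounded on some $L^r$, $r\ne2$, if and only if $[PW^q(E),PW^{q'}(E)]_{1/2}=PW^2(E)$ for some $1<q<2$.*

*Proof.* If $P_E$ is bounded on $L^r$, then it is bounded on $L^q$ and $L^{q'}$ for some $1<q<2$. Interpolating $P_E$ gives the identity.

Conversely, let $X_0,X_1$ be the closures of $PW^q\cap PW^{q'}$ in $L^q,L^{q'}$, and put $X_\tau=[X_0,X_1]_\tau$. Then $X_{1/2}=PW^2$, and $X_\tau\subset L^r$ where $1/r=(1-\tau)/q+\tau/q'$. By the duality theorem for reflexive couples, the antiduals $Y_\tau$ of $X_{1-\tau}$ form a complex interpolation scale.

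The map $R$ which sends $f$ to the functional $g\mapsto\int f\bar g$ is bounded from $L^r$ to $Y_\tau$. Its restriction to $X_\tau$ is invertible for $\tau=\frac12$, and therefore for $\tau$ near $\frac12$. For $f\in L^q\cap L^{q'}$ we have $P_Ef=(R|_{X_{1/2}})^{-1}Rf$. As the inverses agree, $\|P_Ef\|_r\le C\|f\|_r$. ∎

This argument gives no information when $p\ne2$, and for that case we shall need outer functions.

## 3. BMO-regular sets of directions

For a unit vector $v$ and $1<q<\infty$, let $H^q_v$ be the Paley–Wiener space of $\{\xi\cdot v\ge0\}$, and let $P_v$ be the projection onto it. Write $x=y+tv$ with $y\perp v$. A function in $L^q$ belongs to $H^q_v$ exactly when, for almost every $y$, it belongs as a function of $t$ to $H^q$ of the upper half-plane. Functions with $\hat f\in C_c^\infty(\{\xi\cdot v>0\})$ are dense in $H_v^q$. We refer to [13] for the one-variable theory.

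For a sequence $f=(f_j)$ we write $|f|=(\sum|f_j|^2)^{1/2}$ and $\|f\|_q=\||f|\|_q$. Given a sequence $\mathbf v=(v_j)$ of unit vectors, with repetitions allowed, put
$$\mathcal H^q(\mathbf v)=\{f\in L^q(\ell^2):f_j\in H^q_{v_j}\text{ for all }j\}.$$
We say that $\Theta$ *splits at $p$*, with constants $(\eta,M)$, if the following holds. For every finite sequence $\mathbf v$ in $\Theta$, every $f\in\mathcal H^p(\mathbf v)$ and every $s>0$, there are $g\in\mathcal H^{q_0}(\mathbf v)$ and $h\in\mathcal H^{q_1}(\mathbf v)$ satisfying (2.2).

A *tube* is a triple $T=(v,\zeta,B)$, where $v\in\Theta$, $\operatorname{Im}\zeta>0$, and $B\subset v^\perp$ is a bounded set of positive measure. Let $\omega_\zeta$ be the Poisson kernel at $\zeta$. We attach to $T$ the probability density
$$\rho_T(y+tv)=|B|^{-1}\chi_B(y)\,\omega_\zeta(t)$$
and the mean oscillation
$$O_T(\beta)=\frac1{|B|}\int_B\iint|\beta(y+tv)-\beta(y+t'v)|\,\omega_\zeta(t)\omega_\zeta(t')\,dt\,dt'\,dy.$$
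Finally, let $\gamma$ be the multiple of $(1+|x|)^{-n-1}$ with integral 1.

**Lemma 3.1.** *Suppose $\Theta$ splits at $p$ with constants $(\eta,M)$. Let $w\ge\gamma/2$ with $\int w=1$. Let $T_1,\dots,T_N$ be tubes and let $\mu_j>0$ with $\sum\mu_j=1$. If $W=w+\sum\mu_j\rho_{T_j}$, then*
$$\sum_j\mu_jO_{T_j}(\log W)\le L_0:=10+8\eta^{-1}\log(50M).$$

*Proof.* Let $T_j=(v_j,\zeta_j,B_j)$ and $\beta=\log W$. On a line parallel to $v_j$, we write $\langle\cdot\rangle$ for the integral against $\omega_{\zeta_j}$. Since $\log(\gamma/2)\le\beta\le W$, we have $\langle|\beta|\rangle<\infty$ on almost every line.

We first sort the lines by the size of $\langle\beta\rangle$. For $k\in\mathbb Z$, let $B_{jk}$ be the set of $y\in B_j$ on whose line $k\le\langle\beta\rangle<k+1$. Put
$$u_{jk}=\mu_j\rho_{T_j}\chi_{B_{jk}}(y),\qquad W_k=\sum_ju_{jk}+We^{-|\beta-k|/2},\qquad m_k=\int W_k.$$
As $\int W=2$, we have
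$$\sum_{j,k}\int u_{jk}=1,\qquad\sum_km_k\le1+\frac4{1-e^{-1/2}}<12.\tag{3.1}$$

Fix $k$ and let $a_j=u_{jk}^{1/2}W_k^{1/p-1/2}$. Then $\sum_ja_j^2\le W_k^{2/p}$. On almost every line over $B_{jk}$ we have $a_j\in L^p$ and $\langle|\log a_j|\rangle<\infty$. On these lines let $f_j$ be the outer function with modulus $a_j$, and elsewhere let $f_j=0$. The integral formula for outer functions shows that $f_j$ is measurable. Thus $f\in\mathcal H^p(\mathbf v)$ and $\|f\|_p\le m_k^{1/p}$. Splitting $f$ with $s=(m_ke^{-k})^\eta$ gives $f=g+h$, where
$$\|g\|_{q_0}\le Me^{-k\eta}m_k^{1/q_0},\qquad\|h\|_{q_1}\le Me^{k\eta}m_k^{1/q_1}.\tag{3.2}$$

Put $b=\log W_k-k$, and on the lines over $B_{jk}$ define
$$\phi_j=g_j/f_j,\qquad\psi_j=h_j/f_j,\qquad r_{jk}=1+|\phi_j|e^{-\eta b}+|\psi_j|e^{\eta b}.$$
By the Cauchy–Schwarz inequality,
$$\sum_ju_{jk}|\phi_j|e^{-\eta b}=e^{k\eta}W_k^{1/2-1/q_0}\sum_ju_{jk}^{1/2}|g_j|\le e^{k\eta}W_k^{1-1/q_0}|g|.$$
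By Hölder's inequality and (3.2), the integral of this is at most $Mm_k$. In the same way $\sum_ju_{jk}|\psi_j|e^{\eta b}\le e^{-k\eta}W_k^{1-1/q_1}|h|$, which also has integral at most $Mm_k$. Summing over $k$ and using (3.1),
$$\sum_{j,k}\int u_{jk}r_{jk}\le1+24M\le25M.\tag{3.3}$$

Now work on one line over $B_{jk}$, outside a null set of lines. We have $|\phi_j|\le r_{jk}e^{\eta b}$. Since $\phi_j+\psi_j=1$, we also have $|\phi_j|\le1+|\psi_j|\le r_{jk}$ wherever $b\ge0$. Arguing symmetrically for $\psi_j$, we get
$$\log|\phi_j|\le\log r_{jk}-\eta b^-,\qquad\log|\psi_j|\le\log r_{jk}-\eta b^+.$$
At the point $\zeta_j$, one of the analytic functions $\phi_j,\psi_j$ has modulus at least $\frac12$. Because $f_j$ is outer, Jensen's inequality $\log|\phi_j(\zeta_j)|\le\langle\log|\phi_j|\rangle$ holds, and likewise for $\psi_j$. Hence
$$\nu:=\min(\langle b^+\rangle,\langle b^-\rangle)\le\eta^{-1}\langle\log2r_{jk}\rangle.\tag{3.4}$$

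Let $d=\beta-k$. From the definition of $W_k$ we have $d-|d|/2\le b\le d+\log2$. Thus $b^+\ge d^+/2$ and $b^-\ge d^--\log2$. Since $0\le\langle d\rangle<1$, it follows that $\nu\ge\frac12\langle d^-\rangle-1$, and so
$$\langle|d|\rangle\le2\langle d^-\rangle+1\le4\nu+5.$$
The double integral in the definition of $O_{T_j}(\beta)$ is at most $2\langle|d|\rangle$. Therefore (3.4) gives
$$\sum_j\mu_jO_{T_j}(\beta)\le10+8\eta^{-1}\sum_{j,k}\int u_{jk}\log2r_{jk}.$$
The lemma follows from (3.1), (3.3) and the concavity of the logarithm. ∎

The next lemma is the form we need of the decomposition of BMO used in [15], Section 5. We identify a line with the circle by $t\mapsto(t-i)/(t+i)$.

**Lemma 3.2.** *Suppose $\beta$ is measurable and has BMO-norm at most $L$ on almost every line parallel to $v$. Then there is a measurable $Z$ with $|Z-\beta|\le CL$ whose restriction to almost every such line belongs to $H^1$ of the circle.*

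*Proof.* Consider the span of the functions $\chi_B(y)(t+i)^{-k}$, $k\ge2$, where $B$ is a bounded set on which $\int|\beta|(1+t^2)^{-1}dt$ is bounded. For $\varphi$ in this span, Fefferman's duality theorem on each line gives $|\int\varphi\beta|\le CL\|\varphi\|_1$. By the Hahn–Banach theorem, this functional is represented by some $\beta_0$ with $\|\beta_0\|_\infty\le CL$.

Put $Z=\beta-\beta_0$. On almost every line, $\int Z(t+i)^{-k}dt=0$ for all $k\ge2$. On the circle this says that the negative Fourier coefficients of $Z$ vanish. ∎

**Theorem 3.3.** *The following conditions on $\Theta$ are equivalent:*

*(1) $\Theta$ splits at some $p$.*

*(2) $\Theta$ is BMO-regular.*

*(3) For some $1<q<\infty$, $q\ne2$, the inequality $\|(P_{v_j}f_j)\|_q\le C\|(f_j)\|_q$ holds for all sequences $\mathbf v$ in $\Theta$.*

*(4) Whenever $1<p_0<p_1<\infty$ and $0<\theta<1$, we have $[\mathcal H^{p_0}(\mathbf v),\mathcal H^{p_1}(\mathbf v)]_\theta=\mathcal H^p(\mathbf v)$, uniformly over all sequences $\mathbf v$ in $\Theta$.*

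*If (1) holds with constants $(\eta,M)$, then (2) holds with $L\le C\eta^{-1}\log2M$.*

*Proof.* (1)⇒(2). First let $w$ be as in Lemma 3.1, and put
$$\mathcal K=\Big\{\beta:\ \beta\ge\log w,\ \int e^\beta\le2\Big\}.$$
This set is convex. It is bounded in $L^2(\gamma\,dx)$, because $(\beta^+)^2\le4e^\beta$ and $\beta\ge\log(\gamma/2)$. It is closed by Fatou's lemma, and so it is weakly compact. Each $O_T$ is finite and convex on $\mathcal K$. By Fatou's lemma $O_T$ is lower semicontinuous in norm, and hence weakly.

By Lemma 3.1, every convex combination of the functionals $O_T$ takes a value at most $L_0$ on $\mathcal K$. By the minimax theorem [10], any finitely many of the sets $\{\beta\in\mathcal K:O_T(\beta)\le L_0\}$ have a common point. By compactness, some $\beta$ belongs to all of them.

Fix $v\in\Theta$. Since $B$ is arbitrary, on almost every line the double integral in the definition of $O_T(\beta)$ is at most $L_0$ for all $\zeta$ with rational coordinates. On the interval $I=[a-c,a+c]$ we have $\omega_{a+ic}\ge1/(\pi|I|)$. Hence $\beta$ has BMO-norm at most $\pi^2L_0$ on that line.

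For general $w$, apply this to $\frac12(w/\|w\|_1+\gamma)$ and take $W=2\|w\|_1e^\beta$.

(2)⇒(3). By the John–Nirenberg theorem there is $0<\epsilon<1$, depending only on $L$, such that the weights $W^\epsilon$ satisfy a uniform $A_2$-condition on the lines in question. The projections $P_v$, $v\in\Theta$, are then uniformly bounded on $L^2(W^\epsilon)$. Define $q$ by $2/q+\epsilon=1$. If $w\ge0$ and $\|w\|_1=1$, then
$$\int\sum_j|P_{v_j}f_j|^2w^\epsilon\le C\int|f|^2W^\epsilon\le4C\|f\|_q^2.$$
Taking the supremum over $w$ gives (3).

(3)⇒(1). By duality the inequality also holds for $q'$. Take $p=2$ and $\{q_0,q_1\}=\{q,q'\}$. If $\|f\|_2=1$, then
$$\|f\chi_{\{|f|>\lambda\}}\|_{q_0}\le\lambda^{-2\eta},\qquad\|f\chi_{\{|f|\le\lambda\}}\|_{q_1}\le\lambda^{2\eta}.$$
Apply the projections to these two pieces.

(2)⇒(4). This is the argument of [15], Theorem 5.7. Only one inclusion needs proof. Let $f\in\mathcal H^p(\mathbf v)$ have norm 1, and let $W$ be the majorant of $|f|^p$. Apply Lemma 3.2 to $\log W$ and $v_j$ to obtain $Z_j$. With $\kappa=1/p_1-1/p_0$, set
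$$F_j(z)=f_j\exp\big((z-\theta)^2+\kappa(z-\theta)Z_j\big),\qquad0\le\operatorname{Re}z\le1.$$
Then $F(\theta)=f$ and
$$|F(z)|\le C_Le^{-(\operatorname{Im}z)^2/2}\,W^{1/p_0+\kappa\operatorname{Re}z}.$$
On almost every line parallel to $v_j$, the function $F_j(z)$ is in the Smirnov class. Hence for $l=0,1$ the map $t\mapsto F(l+it)$ takes values in $\mathcal H^{p_l}$. It is bounded by $4C_L$, and continuous by dominated convergence.

As a function with values in $L^{p_0}(\ell^2)+L^{p_1}(\ell^2)$, $F$ is bounded and continuous on the strip and analytic inside. So it is the Poisson integral of its boundary values, and is therefore bounded and continuous with values in $\mathcal H^{p_0}+\mathcal H^{p_1}$. By Morera's theorem it is analytic in that space too. Thus $F$ is admissible for the complex method.

(4)⇒(1). Take $(p_0,p_1)=(q_0,q_1)$ and $\theta=\frac12$, and embed the complex space into the real space with parameters $(\frac12,\infty)$. ∎

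## 4. Interpolation of Paley–Wiener spaces

A unit vector $v$ is a *normal of $E$ at $\xi$* if, for every compact $Q\subset\{\xi'\cdot v>0\}$ and all sufficiently small $r>0$,
$$\xi+rQ\subset\operatorname{int}E,\qquad(\xi-rQ)\cap E=\emptyset.$$
Let $N(E)$ be the set of all normals of $E$. It contains the inner normal at every point near which $E$ is one side of a $C^1$ hypersurface.

**Lemma 4.1.** *If $E$ is weakly stable at $p$ with constants $(\eta,M)$, then $N(E)$ splits at $p$ with constants $(\eta,CM)$, where $C=C(p,\eta)$.*

*Proof.* Let $v_j$ be a normal at $\xi^{(j)}$ for $1\le j\le N$. Suppose first that $\hat f_j\in C_c^\infty(\{\xi\cdot v_j>0\})$. For large $R$ and every choice of signs $\varepsilon$, the function
$$F_\varepsilon=\sum_j\varepsilon_je^{iR\xi^{(j)}\cdot x}f_j$$
belongs to $\mathcal D(RE)$. Fix $s$, and write $F_\varepsilon=G_\varepsilon+H_\varepsilon$ as in (2.2), with spectra in $RE$. Averaging over the signs, define
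$$g_j^R=e^{-iR\xi^{(j)}\cdot x}\,\mathbb E(\varepsilon_jG_\varepsilon),\qquad h_j^R=e^{-iR\xi^{(j)}\cdot x}\,\mathbb E(\varepsilon_jH_\varepsilon).$$
Then $f=g^R+h^R$.

As $q_0>1$, the dual form of Khintchine's inequality gives $|g^R|\le C(\mathbb E|G_\varepsilon|^{q_0})^{1/q_0}$ pointwise. By the inequalities of Kahane and Khintchine,
$$\|g^R\|_{q_0}\le CMs\,\big(\mathbb E\|F_\varepsilon\|_p^{q_0}\big)^{1/q_0}\le C'Ms\|f\|_p.$$
In the same way $\|h^R\|_{q_1}\le C'Ms^{-1}\|f\|_p$.

The spectra of $g^R_j$ and $h_j^R$ lie in $R(E-\xi^{(j)})$. For large $R$ this set misses any given compact subset of $\{\xi\cdot v_j<0\}$. So weak limits $g,h$ along a sequence $R\to\infty$ belong to $\mathcal H^{q_0}(\mathbf v)$ and $\mathcal H^{q_1}(\mathbf v)$, and give the required splitting. For general $f\in\mathcal H^p(\mathbf v)$ we approximate in norm and take weak limits again. ∎

Lemma 2.1, Lemma 4.1 and Theorem 3.3 together give the main theorem.

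**Theorem 4.2.** *Let $E\subset\mathbb R^n$ be closed. Suppose that (2.1) holds, with $A\ge1$, for one choice of $1\le p_0<p<p_1\le\infty$. Then $N(E)$ is BMO-regular with constant $C\log2A$, where $C$ depends only on the exponents.*

We next give a class of sets for which the converse holds. Let $\varphi$ be a continuous real function on $(0,\infty)$ which is affine on each interval $I_j=[2^j,2^{j+1}]$, $j\in\mathbb Z$. We call the closure of $\{\xi\in\mathbb R^2:\xi_1>0,\ \xi_2\ge\varphi(\xi_1)\}$ a *dyadic polygon*. Polygons of this kind were introduced in [8]. The slopes are arbitrary.

**Theorem 4.3.** *For a dyadic polygon $E$ the following are equivalent:*

*(1) Inequality (2.1) holds for some choice of exponents.*

*(2) The inner normals $v_j$ of the sides over the intervals $I_j$ form a BMO-regular set.*

*(3) $P_E$ is bounded on some $L^q$, $q\ne2$.*

*(4) $[PW^{p_0}(E),PW^{p_1}(E)]_\theta=PW^p(E)$ for all $1<p_0<p_1<\infty$ and $0<\theta<1$.*

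*Proof.* Theorem 4.2 gives (1)⇒(2). Clearly (4)⇒(1), and (3)⇒(1) by Proposition 2.2.

Assume (2). Let $S_j$ have symbol $\chi_{I_j}(\xi_1)$, and let $\xi^{(j)}$ be a point of the $j$-th side. Put
$$Uf=(e^{-i\xi^{(j)}\cdot x}S_jf)_j,\qquad V(f_j)=\sum_jS_j(e^{i\xi^{(j)}\cdot x}f_j).$$
By the Littlewood–Paley inequality and its dual, $U:L^q\to L^q(\ell^2)$ and $V:L^q(\ell^2)\to L^q$ are bounded for $1<q<\infty$. On the strip $I_j\times\mathbb R$, the set $E$ agrees with the half-plane $(\xi-\xi^{(j)})\cdot v_j\ge0$. Hence $U$ maps $PW^q(E)$ into $\mathcal H^q(\mathbf v)$, $V$ maps $\mathcal H^q(\mathbf v)$ into $PW^q(E)$, and $VU$ is the identity on $PW^q(E)$. Also $P_E=V(P_{v_j})_jU$. Now (3) and (4) follow from Theorem 3.3. ∎

*Remark.* The polygon with vertices $(2^j,4^j)$ satisfies (3), by [8] and [19]. So there are convex sets other than polyhedra whose Paley–Wiener spaces interpolate.

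## 5. Curved boundaries

The Besicovitch set in the next proof is the standard one, in the explicit form used by Keich [17].

**Proposition 5.1.** *Let $\Theta$ be BMO-regular with constant $L$. Let $\lambda_1,\lambda_2$ be independent linear forms, and put*
$$\Sigma=\{\lambda_2(v)/\lambda_1(v):v\in\Theta,\ \lambda_1(v)\ne0\}.$$
*If an interval is divided into $2^m$ equal closed parts and $\Sigma$ meets all of them, then $m\le C_ne^{3L}$. In particular $\Sigma$ is porous.*

*Proof.* BMO-regularity is invariant under linear changes of variable. So we may suppose that the interval is $[0,1]$, and that $x=(x_1,x_2,x')$ with $\lambda_1=x_1$ and $\lambda_2=x_2$. Let $\delta=2^{-m}$. For each $\varepsilon\in\{0,1\}^m$ choose a vector $(1,\sigma_\varepsilon,v'_\varepsilon)$ parallel to a member of $\Theta$, with $|\sigma_\varepsilon-\sum\varepsilon_k2^{-k}|\le\delta$. After rescaling $x'$ we may suppose $|v_\varepsilon'|\le1$. Put
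$$\ell_\varepsilon(t)=\sum_{k=1}^m\varepsilon_k2^{-k}(t-k/m),$$
and consider the lines
$$t\mapsto\big(t,\ \ell_\varepsilon(0)+a+\sigma_\varepsilon t,\ y+tv'_\varepsilon\big),\qquad0\le a\le\delta,\quad|y|\le1.$$
Let $Q_\varepsilon$ and $Q^*_\varepsilon$ be the sets they sweep out for $0\le t\le1$ and $2\le t\le3$ respectively. On both sets, $|x_2-\ell_\varepsilon(x_1)|\le4\delta$ and $|x'|\le4$.

Suppose $(l-1)/m\le t\le l/m$. The terms of $\ell_\varepsilon(t)$ with $k\ge l$ have total modulus at most
$$\frac1m\sum_{k\ge l}2^{-k}(k-l+1)\le\frac{4\cdot2^{-l}}m,$$
and the sum of the other terms takes at most $2^{l-1}$ values. So the $4\delta$-neighbourhood of the set of all $\ell_\varepsilon(t)$ has length at most $4/m+2^{l+2-m}$. Integrating in $t$, we find that $Q=\bigcup Q_\varepsilon$ satisfies $|Q|\le C_n/m$.

Suppose $2\le t\le3$. The numbers $t-k/m$ decrease with $k$ and are at least 1. If $\varepsilon$ and $\varepsilon'$ first differ at $k$, then
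$$|\ell_\varepsilon(t)-\ell_{\varepsilon'}(t)|\ge(t-k/m)\Big(2^{-k}-\sum_{k<l\le m}2^{-l}\Big)\ge\delta.$$
Hence no point lies in more than nine of the sets $Q_\varepsilon^*$. Also $\sum|Q^*_\varepsilon|=c_n>0$.

Let $W$ be the majorant of $\chi_Q$. On almost every one of our lines, the mean of $\log W$ over $[0,1]$ is nonnegative. Its mean over $[2,3]$ is then at least $-3L$, so the mean of $W$ there is at least $e^{-3L}$. Therefore
$$c_ne^{-3L}\le\sum_\varepsilon\int_{Q_\varepsilon^*}W\le9\|W\|_1\le36|Q|\le36C_n/m.\qquad∎$$

**Theorem 5.2.** *Suppose $\partial E$ contains a connected $C^1$ hypersurface $S$ which lies in no hyperplane, and that near each point of $S$ the set $E$ is one closed side of $S$. Then (2.1) fails for every $1\le p_0<p<p_1\le\infty$. In particular*
$$PW^p(E)\not\subset(PW^{p_0}(E),PW^{p_1}(E))_{\theta,\infty},$$
*and $PW^p(E)$ is neither the complex interpolation space nor any of the real interpolation spaces with parameter $\theta$. This applies to the ball, and to the closure of every bounded $C^1$ domain.*

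*Proof.* The inner normal is continuous and nonconstant on $S$. So there is an arc in $S$ along which the normal $v$ is nonconstant and stays in an open half-space $\{\lambda_1>0\}$. Choose $\lambda_2$ so that $\lambda_2(v)/\lambda_1(v)$ is nonconstant on this arc. For $\Theta=N(E)$, the set $\Sigma$ then contains an interval. By Proposition 5.1, $N(E)$ is not BMO-regular, and Theorem 4.2 applies. ∎

**Theorem 5.3.** *Let $E$ be the closure of an open semialgebraic set. The following are equivalent:*

*(1) Inequality (2.1) holds for some choice of exponents.*

*(2) $E$ is a finite union of convex polyhedra.*

*(3) For all $1<p_0<p_1<\infty$ and $0<\theta<1$,*
$$[PW^{p_0}(E),PW^{p_1}(E)]_\theta=(PW^{p_0}(E),PW^{p_1}(E))_{\theta,p}=PW^p(E).$$

*Proof.* (1)⇒(2). By semialgebraic stratification ([6], Chapter 9), there is a closed semialgebraic set $Z$ of dimension at most $n-2$ such that $\partial E\setminus Z$ is a $C^1$ hypersurface with finitely many components. Since $E$ is the closure of its interior, it is locally one closed side of this hypersurface. By Theorem 5.2, each component lies in a hyperplane.

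Let $G$ be a component of the complement of these hyperplanes. Then $G\setminus Z$ is connected and misses $\partial E$, so it lies inside $E$ or outside $E$. Hence $E$ is the union of the closures of some of the sets $G$.

(2)⇒(3). The operator $P_E$ is a finite sum of products of modulated projections $P_v$. So for $1<q<\infty$ it maps $L^q$ boundedly into $PW^q(E)$.

Consider the functions $\varphi$ for which $\hat\varphi$ is smooth and compactly supported off the finitely many hyperplanes involved. They are dense in $L^{q'}$. For such $\varphi$, the function $\varphi-P_E\varphi$ is a Schwartz function with compact spectrum disjoint from $E$. Hence $\int(f-P_Ef)\bar\varphi=0$ for every $f\in PW^q(E)$. Thus $P_E$ projects $L^q$ onto $PW^q(E)$, and (3) follows.

(3)⇒(1) is clear. ∎

**Corollary 5.4.** *Fix the exponents, and let $A_N$ be the best constant in (2.1) for the regular $N$-gon. There are $c,\alpha>0$ such that $A_N\ge c(\log N)^\alpha$ for large $N$.*

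*Proof.* The slopes of the normals meet every subinterval of $[0,1]$ of length $4\pi/N$. By Proposition 5.1 and Theorem 4.2, $\log N\le C(2\max(1,A_N))^C$. ∎

*Remark.* When $4/3<p_0<p_1<4$, Córdoba's estimate [7] for the polygon multiplier bounds $A_N$ above by a power of $\log N$. In that range the corollary is sharp apart from the value of $\alpha$.

## 6. Symmetric domains

Let $D$ be a bounded symmetric domain of tube type in its circular realization. Examples are the polydisc, the Lie ball, and the unit balls of square or symmetric complex matrices. We regard $H^q(D)$ as a subspace of $L^q(\sigma)$, where $\sigma$ is the invariant probability measure on the Shilov boundary. The polynomials are dense in $H^1(D)$.

We use the following facts from [11], Chapter X. There is a symmetric cone $\Gamma\subset\mathbb R^n$ such that the Cayley transform $c$ maps $\mathbb R^n+i\Gamma$ biholomorphically onto $D$. The map $c$ is holomorphic and locally invertible near the closure of this tube. Moreover
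$$\int F\,d\sigma=\int_{\mathbb R^n}F(c(x))\,|J(x)|\,dx,\tag{6.1}$$
where $J$ is a constant multiple of the complex Jacobian of $c$. The function $J$ is bounded and has no zeros on the closed tube.

**Theorem 6.1.** *Let $D$ be a bounded symmetric domain of tube type which is not a polydisc. Then for every $1\le p_0<p<p_1\le\infty$,*
$$H^p(D)\not\subset(H^{p_0}(D),H^{p_1}(D))_{\theta,\infty}.$$
*The same holds for the Hardy spaces $PW^q(\overline\Gamma)$ of the tube $\mathbb R^n+i\Gamma$.*

*Proof.* The cone $E=\overline\Gamma$ is the set of squares of a Euclidean Jordan algebra, so it is semialgebraic. Since $D$ is not a polydisc, this algebra has a simple factor of rank at least 2. Then $E$ has infinitely many extreme rays, and is not a finite union of polyhedra. By Theorem 5.3, (2.1) fails for $E$. This proves the last assertion.

Now suppose the inclusion holds for $D$. It is continuous by the closed graph theorem, and we shall deduce (2.1).

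Put $\mathcal CF=J\cdot(F\circ c)$. By (6.1) and the boundedness of $J$, the map $\mathcal C:L^q(\sigma)\to L^q(\mathbb R^n)$ is bounded for $1\le q\le\infty$. If $F$ is a polynomial, then $\mathcal CF$ is bounded and holomorphic on the tube. Its spectrum therefore lies in the closed dual cone, which is $E$. By approximation in $L^1$, $\mathcal C$ maps $H^q(D)$ into $PW^q(E)$ for all $q$.

Let $f\in\mathcal D(E)$. For $\delta>0$ put $f_\delta(z)=f(z/\delta)$, which is bounded and holomorphic on the tube. Then $F_\delta=f_\delta\circ c^{-1}$ belongs to $H^\infty(D)$, and by (6.1) we have $\|F_\delta\|_p\le C\|f_\delta\|_p$. Since $\mathcal CF_\delta=Jf_\delta$, our hypothesis gives
$$\sup_{t>0}t^{-\theta}K\big(t,Jf_\delta;PW^{p_0}(E),PW^{p_1}(E)\big)\le A\|f_\delta\|_p,$$
with $A$ independent of $f$ and $\delta$.

As $E$ is a cone, dilations preserve the spaces $PW^q(E)$, and they multiply the two sides of this inequality by the same factor. Hence
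$$K\big(t,J(\delta\,\cdot)f;PW^{p_0}(E),PW^{p_1}(E)\big)\le At^\theta\|f\|_p.$$
As $\delta\to0$, the function $J(\delta\,\cdot)f$ converges to $J(0)f$ in $PW^{p_0}(E)$. Since $J(0)\ne0$, we obtain (2.1), which is a contradiction. ∎

On the polydisc the Riesz projection gives both interpolation identities for $1<p_0<p_1<\infty$. So in this range interpolation characterizes the polydisc among domains of tube type. Our argument does not cover symmetric domains which are not of tube type. We also do not know whether the porosity in Proposition 5.1 is sufficient for BMO-regularity in the plane.

## References

1. V. Andersson, Exotic operators on the Hardy spaces of the infinite-dimensional torus, arXiv:2609.12859 (2026).
2. K. Bampouras and K.-M. Perfekt, Boundary-weighted Fourier inequalities for convex domains, arXiv:2608.19806 (2026).
3. F. Bayart and M. Mastyło, Interpolation of the Hardy spaces of Dirichlet series, J. Funct. Anal. 277 (2019) 786–805.
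4. D. Békollé and A. Bonami, Estimates for the Bergman and Szegő projections in two symmetric domains of $\mathbb C^n$, Colloq. Math. 68 (1995) 81–100.
5. J. Bergh and J. Löfström, *Interpolation spaces*, Springer, 1976.
6. J. Bochnak, M. Coste and M.-F. Roy, *Real algebraic geometry*, Springer, 1998.
7. A. Córdoba, The multiplier problem for the polygon, Ann. of Math. 105 (1977) 581–588.
8. A. Córdoba and R. Fefferman, On the equivalence between the boundedness of certain classes of maximal and multiplier operators in Fourier analysis, Proc. Nat. Acad. Sci. USA 74 (1977) 423–425.
9. M. Cwikel, J.E. McCarthy and T.H. Wolff, Interpolation between weighted Hardy spaces, Proc. Amer. Math. Soc. 116 (1992) 381–388.
10. K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. USA 39 (1953) 42–47.
11. J. Faraut and A. Korányi, *Analysis on symmetric cones*, Oxford University Press, 1994.
12. C. Fefferman, The multiplier problem for the ball, Ann. of Math. 94 (1971) 330–336.
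13. J.B. Garnett, *Bounded analytic functions*, Academic Press, 1981.
14. P.W. Jones, $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane, Acta Math. 150 (1983) 137–152.
15. N.J. Kalton, Complex interpolation of Hardy-type subspaces, Math. Nachr. 171 (1995) 227–258.
16. N.J. Kalton, S. Mayboroda and M. Mitrea, Interpolation of Hardy–Sobolev–Besov–Triebel–Lizorkin spaces and applications to problems in partial differential equations, Contemp. Math. 445 (2007) 121–177.
17. U. Keich, On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\mathbb R^2$, Bull. London Math. Soc. 31 (1999) 213–221.
18. S.V. Kisliakov and Q. Xu, Interpolation of weighted and vector-valued Hardy spaces, Trans. Amer. Math. Soc. 343 (1994) 1–34.
19. A. Nagel, E.M. Stein and S. Wainger, Differentiation in lacunary directions, Proc. Nat. Acad. Sci. USA 75 (1978) 1060–1062.
20. J.L. Rubio de Francia, Linear operators in Banach lattices and weighted $L^2$ inequalities, Math. Nachr. 133 (1987) 197–209.
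21. D.V. Rutsky, Real interpolation of Hardy-type spaces and BMO-regularity, J. Fourier Anal. Appl. 26 (2020).
22. I.Ya. Šneĭberg, Spectral properties of linear operators in interpolation families of Banach spaces, Mat. Issled. 9 (1974) 214–229.
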